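\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\loss}{\mathcal{L}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}

\title{Optimal learning of a gravitational wave transient detector from a finite catalog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the detection of a transient in Gaussian noise when the source is known only through a catalog of $n$ simulated waveforms. Chassande-Mottin proposed to learn from such a catalog the quadratic statistic of largest deflection. Here we allow every statistic, use the detection probability as the criterion, and count the error due to the finite catalog. The \emph{loss} of a learning rule is the detection probability it gives up, at false alarm probability $\alpha$, relative to the Neyman--Pearson test which knows the signal distribution.

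We determine the smallest worst-case loss. (\textit{i}) It equals the probability of an explicit spherical cap, up to an error which vanishes with $\alpha$, uniformly in $n$, in the data length $N$ and in the signal-to-noise ratio. This value is attained by combining the likelihood averaged over the catalog with an excess power test. With no assumption at all on the signal distribution, $\exp[(1+o(1))\sqrt{N\ln(1/\alpha)}]$ waveforms are necessary and sufficient when $N\gg\ln(1/\alpha)\gg1$. (\textit{ii}) For bounded signal-to-noise ratio and unrestricted $N$, we obtain the loss for every $n$, up to factors polynomial in $\ln(1/\alpha)$.

We also exhibit sources which the deflection-optimal detector almost always misses and which the averaged likelihood, trained on the same catalog, almost always finds.
\end{abstract}

\section{Motivations}

The gravitational waveforms of core collapse supernovae cannot be tabulated as functions of a few parameters. The data analyst receives a finite catalog of simulations, and the next real event will not be one of them. A detector for such a source must be learned from the catalog and must work on waveforms it has never seen.

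Chassande-Mottin \cite{cm} put this task in statistical form, by regarding the catalog as independent draws from an unknown distribution. We call this distribution the \emph{population}. The main result of \cite{cm} is that, among quadratic statistics, the deflection is largest for the kernel $\op{R}^{-1}\op{C}\op{R}^{-1}$. Here $\op{R}$ is the noise covariance and $\op{C}$ is the second moment matrix of the signal, which is then estimated from the catalog.

Later studies have used principal components \cite{pca}, marginalized likelihoods \cite{marg} and neural networks \cite{yan}. It is well understood that the likelihood ratio would be the best statistic if the population were known. To our knowledge, it has not been determined how close to it one can get with $n$ waveforms, or which rule gets closest. We answer both questions for small false alarm probabilities, in the worst case over the population.

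Sect.~\ref{notation} collects the facts on Gaussian measures that we need. In Sect.~\ref{problem}, we define the loss of a learning rule. No restriction is placed on the form of the detector.

Sect.~\ref{detectors} contains the main results. Prop.~\ref{cap} gives a formula for the best worst-case loss, with a rule that attains it and a lower bound for all rules. Prop.~\ref{small} gives a multiplicative estimate, which stays informative however small the loss is. Its key step shows that the estimated likelihood cannot fluctuate much where the true likelihood is flat. Prop.~\ref{size} then gives the required catalog size. Our proofs borrow the truncation of the likelihood from channel resolvability and importance sampling \cite{resolv,cd}, and the treatment of lower tails of convex functions from \cite{pv}.

In Sect.~\ref{application}, we describe the implementation and evaluate the bounds for the supernova search of \cite{cm}. In Sect.~\ref{other}, we compare with the quadratic detector and with the guarantees available from statistics and information theory.

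\section{Notations and Gaussian tools}
\label{notation}

Vectors and matrices are in boldface, $\vec{x}^t$ is the transpose of $\vec{x}$, and $\vec{e}_j$ are the coordinate vectors. The standard Gaussian measure on $\R^N$ is $\gamma$, and $\av{f}\equiv\int f\,d\gamma$. The symbol $\E$ denotes an average over the signal or the catalog, and $\ind$ an indicator function. The letter $\kappa$ stands for a positive absolute constant, which may change from line to line.

Let $\varphi$ be the standard normal density and $Q(z)\equiv\int_z^\infty\varphi$. The function $Q$ is log-concave, and for $z>0$, $y\geq0$,
\begin{equation}
\label{tail}
z\leq\frac{\varphi(z)}{Q(z)}\leq z+\frac1z,\qquad
Q(z)\leq e^{-z^2/2},\qquad
Q(z+y)\leq e^{-zy}Q(z).
\end{equation}
The likelihood ratio of a known signal $\vec{s}$ in white noise is
\begin{equation}
\ell_{\vec{s}}(\vec{x})\equiv\exp(\vec{s}^t\vec{x}-\norm{\vec{s}}^2/2).
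\end{equation}

\begin{lemma}
\label{moments}
Let $\vec{s}=r\vec{u}$ with $r\geq0$ and $\norm{\vec{u}}=1$, and set $v(r,c)\equiv e^{r^2}Q(2r-c)$.
\begin{enumerate}
\item[(i)] $\av{\ell_{\vec{s}}\,\ind\{\vec{u}^t\vec{x}>c\}}=Q(c-r)$ and $\av{\ell_{\vec{s}}^2\,\ind\{\vec{u}^t\vec{x}\leq c\}}=v(r,c)$.
\item[(ii)] If $c>0$, then $Q(c)\,v(r,c)\leq4/(9c^2)$.
\item[(iii)] If $f$ is convex, then $\av{f(\ell_{\vec{s}})}$ is nondecreasing in $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Completing the square gives (i), with $v(r,c)=\int_{-\infty}^c e^{2ry-r^2}\varphi(y)\,dy$. This integrand is at most $\varphi(y)$ for $y\leq0$, and at most $e^{y^2/2}/\sqrt{2\pi}\leq e^{cy/2}/\sqrt{2\pi}$ for $0\leq y\leq c$. Since $Q(c)\leq\varphi(c)/c$, we get
\[
c^2Q(c)v(r,c)\leq c\varphi(c)/2+1/\pi\leq\varphi(1)/2+1/\pi<4/9.
\]
Finally, increasing $r$ amounts, in distribution, to multiplying $\ell_{\vec{s}}$ by an independent log-normal factor of mean one. Jensen's inequality gives (iii).
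\end{proof}

For $f:\R^N\to\R$, let $q_f(z)\equiv\min\{y:\gamma(f\leq y)\geq1-Q(z)\}$. This function is nondecreasing, and $f$ has the same distribution as $q_f(Z)$ with $Z$ standard normal. The next lemma is due to Ehrhard \cite{ehrhard}; see also \cite{pv}.

\begin{lemma}
\label{convexq}
If $f$ is convex, then $q_f$ is convex.
\end{lemma}
\begin{proof}
Let $\Phi=1-Q$. Ehrhard's inequality states that, for convex sets $A,B$ and $0<\theta<1$,
\[
\Phi^{-1}(\gamma(\theta A+(1-\theta)B))\geq\theta\,\Phi^{-1}(\gamma(A))+(1-\theta)\,\Phi^{-1}(\gamma(B)).
\]
Apply it to $A=\{f\leq q_f(z)\}$ and $B=\{f\leq q_f(z')\}$, and note that $f\leq\theta q_f(z)+(1-\theta)q_f(z')$ on $\theta A+(1-\theta)B$.
\end{proof}

\section{Problem statement}
\label{problem}

The noise is Gaussian with a known invertible covariance. After whitening, we have to decide between
\begin{equation}
(H_0):\ \vec{x}=\vec{w},\qquad\qquad(H_1):\ \vec{x}=\vec{s}+\vec{w},
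\end{equation}
under the following assumptions.
\begin{enumerate}
\item The noise $\vec{w}\in\R^N$ has distribution $\gamma$.
\item The signal $\vec{s}$ is independent of the noise and follows an unknown population $\mu$. Its signal-to-noise ratio (SNR) satisfies $\norm{\vec{s}}\leq\rho$. We allow $\rho=\infty$, in which case $\mu$ is arbitrary.
\item The catalog $\vec{z}_1,\dots,\vec{z}_n$ consists of independent draws from $\mu$, independent of $\vec{s}$ and $\vec{w}$.
\end{enumerate}

A \emph{test} is a function $T:\R^N\to[0,1]$ giving the probability of deciding $(H_1)$. Its false alarm probability is $\av{T}$. Its detection probability is $\av{TL}$, where $L(\vec{x})\equiv\E[\ell_{\vec{s}}(\vec{x})]$. The function $L$ is finite, because $\ell_{\vec{s}}(\vec{x})\leq e^{\norm{\vec{x}}^2/2}$. Both $L$ and $\ln L$ are convex, the latter by H\"older's inequality. By the Neyman--Pearson lemma, the best detection probability at false alarm probability $\alpha$ is obtained by thresholding $L$, and it equals
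\begin{equation}
\label{np}
\beta_\mu(\alpha)=\int_{Q^{-1}(\alpha)}^\infty q_L(z)\varphi(z)\,dz.
\end{equation}

\begin{defin}
A \emph{learning rule} maps each catalog to a test $T$ with $\av{T}\leq\alpha$. Its \emph{loss} is $\loss(T)\equiv\beta_\mu(\alpha)-\av{TL}$. The \emph{minimax loss} is
\begin{equation}
R_N(n,\alpha,\rho)\equiv\inf_{\text{rules}}\ \sup_\mu\ \E[\loss(T)].
\end{equation}
\end{defin}

Throughout, we assume $\alpha\leq10^{-2}$ and set
\begin{equation}
a\equiv Q^{-1}(\alpha),\qquad b\equiv Q^{-1}(\alpha/n),\qquad\lambda\equiv\ln(1/\alpha).
\end{equation}
Thus $a$ is the threshold of a single matched filter, and $b$ is the threshold of $n$ filters which share the false alarm probability equally. Note that $2\leq a\leq b$ and $a\leq a^2/2\leq\lambda$.

\section{Catalog likelihood detectors}
\label{detectors}

\subsection{Intuitive background}

The natural estimate of $L$, and its error, are
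\begin{equation}
\hat L\equiv\frac1n\sum_{k=1}^n\ell_{\vec{z}_k},\qquad\Delta\equiv\hat L-L.
\end{equation}
Let $\bar{\vec{z}}$ be the catalog mean and $\hat{\op{C}}\equiv n^{-1}\sum_k\vec{z}_k\vec{z}_k^t$. Expanding in powers of the waveform amplitude gives
\begin{equation}
\hat L(\vec{x})=1+\bar{\vec{z}}^t\vec{x}+\tfrac12\bigl(\vec{x}^t\hat{\op{C}}\vec{x}-\operatorname{tr}\hat{\op{C}}\bigr)+\cdots.
\end{equation}
In whitened coordinates, the statistic of \cite{cm} is $\vec{x}^t\hat{\op{C}}\vec{x}$, which is the second order term. Signals that are detectable at small $\alpha$ are not weak, so we keep all orders.

A loud signal may resemble nothing in the catalog. To protect against this case, we spend part of the false alarm probability on an excess power test \cite{excess}.

\begin{defin}
Let $0\leq p<\alpha$, and let $B_p$ be the centered ball with $\gamma(B_p)=1-p$, so that $B_0=\R^N$. The \emph{catalog likelihood detector} $\hat T_p$ decides $(H_1)$ if $\vec{x}\notin B_p$ or if $\hat L(\vec{x})$ exceeds a threshold. The threshold, with randomization in case of ties, is set so that $\av{\hat T_p}=\alpha$.
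\end{defin}

This rule uses neither $\mu$ nor $\rho$. By the Neyman--Pearson lemma, it maximizes $\av{T\hat L}$ among the tests with $\av{T}\leq\alpha$ which equal 1 outside $B_p$.

\subsection{Optimal learning rules}
\label{optimal}

We first show that the protection is cheap, whatever the population.

\begin{lemma}
\label{split}
For every $\mu$ and $0<\alpha'\leq\alpha$,
\[
\beta_\mu(\alpha)-\beta_\mu(\alpha')\leq\frac{\ln(\alpha/\alpha')}{a\sqrt{2\pi}}.
\]
\end{lemma}
\begin{proof}
The function $\ln q_L=q_{\ln L}$ is convex by Lemma~\ref{convexq}. Let $k$ be the slope of a supporting line at $z$. Then
\[
1=\av{L}\geq q_L(z)\int e^{k(y-z)}\varphi(y)\,dy=q_L(z)e^{k^2/2-kz}\geq q_L(z)e^{-z^2/2}.
\]
The integrand in eq.~(\ref{np}) is therefore at most $1/\sqrt{2\pi}$. By eq.~(\ref{tail}), $Q^{-1}(\alpha')-a\leq\ln(\alpha/\alpha')/a$.
\end{proof}

For a unit vector $\vec{u}$, consider the cap $C(\vec{u},c)\equiv\{\vec{x}\in B_p:\vec{u}^t\vec{x}>c\}$. The probability that $r\vec{u}+\vec{w}$ falls in it is
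\begin{equation}
\Psi_p(r,c)\equiv\av{\ell_{r\vec{u}}\,\ind_{C(\vec{u},c)}},
\end{equation}
which does not depend on $\vec{u}$. The next bound involves the population only through the distribution of its SNR.

\begin{lemma}
\label{upper}
For every population and every real $c$,
\begin{equation}
\E[\loss(\hat T_p)]\leq\frac{1}{a\sqrt{2\pi}}\ln\frac{\alpha}{\alpha-p}
+\E[\Psi_p(\norm{\vec{s}},c)]
+\sqrt{\frac{\alpha-p}{n}\,\E[v(\norm{\vec{s}},c)]}.
\end{equation}
\end{lemma}
\begin{proof}
Let $T^\circ$ equal 1 outside $B_p$, and equal inside $B_p$ the Neyman--Pearson test of false alarm probability $\alpha-p$. Then $\av{T^\circ}\leq\alpha$ and $\av{T^\circ L}\geq\beta_\mu(\alpha-p)$. By Lemma~\ref{split}, $\loss(T^\circ)$ is bounded by the first term.

Since $\av{\hat T_p\hat L}\geq\av{T^\circ\hat L}$ and the two tests agree outside $B_p$,
\[
\av{(T^\circ-\hat T_p)L}\leq\av{(\hat T_p-T^\circ)\ind_{B_p}\Delta}.
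\]
The test $T^\circ$ does not depend on the catalog, and $\E[\Delta(\vec{x})]=0$. It remains to bound $\E\av{\hat T_p\ind_{B_p}\Delta}$.

For $\vec{s}=r\vec{u}$, split $\ell_{\vec{s}}\ind_{B_p}$ into its parts on $C(\vec{u},c)$ and on $B_p\setminus C(\vec{u},c)$, with any fixed $\vec{u}$ if $r=0$. This gives $\ind_{B_p}\Delta=\Delta'+\Delta''$, each term being a catalog average minus its mean. Dropping the mean in $\Delta'$, we get $\av{\hat T_p\Delta'}\leq n^{-1}\sum_k\Psi_p(\norm{\vec{z}_k},c)$, which yields the second term.

By independence and Lemma~\ref{moments}(i), $\E\av{\Delta''^2}\leq\E[v(\norm{\vec{s}},c)]/n$. Since $\av{\hat T_p^2\ind_{B_p}}\leq\alpha-p$, the Cauchy--Schwarz inequality yields the third term.
\end{proof}

We now show that no rule can do appreciably better.

\begin{prop}
\label{cap}
Let $p=\alpha/2$, define $c$ by $\Psi_p(0,c)=\alpha/(2n)$, and set $\Psi\equiv\sup_{r\leq\rho}\Psi_p(r,c)$. For all $N\geq1$, $n\geq1$ and $0<\rho\leq\infty$,
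\begin{equation}
\Psi-\frac{3+\ln a}{2a}\ \leq\ R_N(n,\alpha,\rho)\ \leq\ \sup_\mu\E[\loss(\hat T_{\alpha/2})]\ \leq\ \Psi+\frac1a.
\end{equation}
\end{prop}
\begin{proof}
The definition of $c$ gives $\alpha/(2n)\leq Q(c)\leq\alpha/(2n)+\alpha/2\leq\alpha$. With eq.~(\ref{tail}), this implies
\begin{equation}
\label{crange}
a\leq c\leq b+1.
\end{equation}
By Lemma~\ref{moments}(ii), the last term in Lemma~\ref{upper} is at most $2/(3a)$. The upper bound follows, because $(\ln2)/\sqrt{2\pi}+2/3<1$.

For the lower bound, fix a finite $r\leq\rho$, and let $k=\lceil2a\rceil$ and $M=kn$. Draw $\vec{u}_1,\dots,\vec{u}_M$ independently and uniformly on the unit sphere. Let $\mu$ give weight $1/M$ to each $r\vec{u}_j$. It is enough to bound the loss from below on average over this random population.

Let $\nu$ be the uniform distribution on the sphere of radius $r$. Its likelihood ratio is radial and convex, hence nondecreasing in $\norm{\vec{x}}$. Therefore $\beta_\nu(p)$ is the probability that $r\vec{u}+\vec{w}\notin B_p$.

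Consider any learning rule. The index $j$ of the signal is among the indices drawn for the catalog with probability at most $n/M$. When it is not, the signal has distribution $\nu$ and is independent of the catalog. The average detection probability is thus at most
\begin{equation}
\label{learner}
\beta_\nu(\alpha)+n/M.
\end{equation}

Now suppose that $\mu$ is known, and let $c'=c+(\ln k)/a$. We can write $\Psi_p(r,c)=\int_c^\infty\varphi(y-r)\omega(y)\,dy$, where $\omega(y)\in[0,1]$ is the Gaussian measure of the section of $B_p$ at height $y$. This function is nonincreasing for $y\geq0$. Also, $\varphi(y+c'-c)\leq\varphi(y)/k$ for $y\geq c$. Hence
\[
\Psi_p(0,c')\leq\frac{\alpha}{2M},\qquad
\Psi_p(r,c')\geq\Psi_p(r,c)-\frac{\ln k}{a\sqrt{2\pi}}.
\]
The test which decides $(H_1)$ outside $B_p$ and on the $M$ caps $C(\vec{u}_j,c')$ has false alarm probability at most $\alpha$. It follows that $\beta_\mu(\alpha)\geq\beta_\nu(\alpha/2)+\Psi_p(r,c')$.

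We subtract (\ref{learner}) and apply Lemma~\ref{split} to $\nu$. The average loss is at least
\[
\Psi_p(r,c)-\frac1k-\frac{\ln(2k)}{a\sqrt{2\pi}}\geq\Psi_p(r,c)-\frac{3+\ln a}{2a},
\]
where we used $2a\leq k\leq3a$. Taking the supremum over $r$ ends the proof.
\end{proof}

\subsection{Small losses}

Prop.~\ref{cap} does not resolve losses smaller than $1/a$. For bounded SNR and unrestricted data length, we can replace its additive error by a multiplicative one. Define
\begin{equation}
\label{F}
F\equiv Q(b-\rho)+\alpha\sqrt{v/n},\qquad v\equiv v(\rho,b)=e^{\rho^2}Q(2\rho-b).
\end{equation}
Let $K_0\equiv e^{\rho b-\rho^2/2}$. For $\vec{s}=\rho\vec{u}$, the event $\vec{u}^t\vec{x}>b$ is the event $\ell_{\vec{s}}>K_0$. Lemma~\ref{moments}(i) then gives
\begin{equation}
\label{K0}
Q(b-\rho)\geq\alpha K_0/n,\qquad v\leq K_0.
\end{equation}

The argument of Lemma~\ref{upper} produces a factor $\sqrt\alpha$ where eq.~(\ref{F}) has $\alpha$. To gain this factor, we show that a single slope $\sigma$ controls two opposite effects. If $\sigma$ is large, few data lie near the threshold. If $\sigma$ is small, the variance of $\hat L$ near the threshold is small.

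\begin{lemma}
\label{fast}
For every $N$ and every population with $\norm{\vec{s}}\leq\rho<\infty$, we have $\E[\loss(\hat T_0)]\leq\kappa\lambda^2F$.
\end{lemma}
\begin{proof}
Write $\loss=\loss(\hat T_0)$ and $q=q_L$. Let $\eta=q(a)$ be the threshold of the Neyman--Pearson test $T^*$, with $\av{T^*}=\alpha$. Let $\sigma\geq0$ be the left derivative at $a$ of the convex function $q$. Set $D=|\hat T_0-T^*|$. Since both tests have false alarm probability $\alpha$,
\begin{equation}
\label{basic}
\loss=\av{D\,|L-\eta|},\qquad m\equiv\av{(T^*-\hat T_0)_+}=\tfrac12\av{D}\leq\alpha.
\end{equation}
Since $\av{\hat T_0\hat L}\geq\av{T^*\hat L}$, we also have
\begin{equation}
\label{erm}
\loss\leq\av{(\hat T_0-T^*)\Delta}\leq\av{D\,|\Delta|}.
\end{equation}

\emph{Step 1: disagreement with the optimal test.} Suppose $\sigma>0$. Then $q(z)<\eta$ for $z<a$, and $q(z)\geq\eta+\sigma(z-a)$ for all $z$. Hence $\gamma(\eta\leq L\leq\eta+y)\leq\varphi(a)y/\sigma$. The function $(T^*-\hat T_0)_+$ is at most 1 and vanishes where $L<\eta$. Therefore $\loss\geq\int_0^\infty(m-\varphi(a)y/\sigma)_+\,dy$, that is,
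\begin{equation}
\label{margin}
\sigma m^2\leq2\varphi(a)\loss.
\end{equation}
This also holds if $\sigma=0$.

\emph{Step 2: the variance near the threshold.} Let $h=F/\alpha$ and $K=nh$. Eqs.~(\ref{F}) and (\ref{K0}) give $K\geq K_0$ and $v\leq Kh$. Define
\[
\psi(y)=\begin{cases}y^2/(4K),&0\leq y\leq K,\\ y/2-K/4,&y>K,\end{cases}
\qquad U(\vec{x})=\E[\psi(\ell_{\vec{s}}(\vec{x}))],\qquad W=L-U.
\]
The function $\psi$ is convex and satisfies
\[
\frac{\min(y,K)^2}{4K}\leq\psi(y)\leq\min\Bigl(\frac{y^2}{4K},\frac y2\Bigr).
\]
By Lemma~\ref{moments}(iii), the next two averages are largest when $\norm{\vec{s}}=\rho$. Splitting them at $\ell_{\vec{s}}=K_0$, we find
\begin{equation}
\label{means}
\av{U}\leq\frac{v}{4K}+\frac{Q(b-\rho)}2\leq h,\qquad
\E\av{(\ell_{\vec{s}}-K)_+}\leq Q(b-\rho)\leq F.
\end{equation}

The reason for this choice of $\psi$ is that $W$ is still convex. Indeed, $\tau\mapsto e^\tau-\psi(e^\tau)$ is continuously differentiable. Its second derivative is $e^\tau-e^{2\tau}/K\geq0$ for $e^\tau<K$, and $e^\tau/2$ beyond. Thus $W$ is an average of convex functions of affine forms, and $q_W$ is convex.

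Since $W\leq L$ and the slope of $q$ is at most $\sigma$ on $(-\infty,a]$, we have
\[
q_W(1)\leq q(-1)+2\sigma,\qquad q(-1)\geq\eta-(a+1)\sigma.
\]
By Markov's inequality, $\gamma(L<q(-1))+\gamma(U>4h)\leq Q(1)+1/4<1/2$. This shows that $q_W(0)\geq q(-1)-4h$. Convexity and $a\geq2$ now give
\[
q_W(-2a)\geq q_W(0)-2a\,[q_W(1)-q_W(0)]\geq\eta-10a(\sigma+h).
\]
By log-concavity, $Q(2a)\leq2\alpha^2$. Outside a set of Gaussian measure at most $2\alpha^2$, we therefore have
\begin{equation}
\label{Ubound}
U=L-W\leq|L-\eta|+10a(\sigma+h).
\end{equation}

\emph{Step 3: the estimation error.} Write $\Delta=\Delta_1+\Delta_2$ according to the decomposition $\ell=\min(\ell,K)+(\ell-K)_+$. By eq.~(\ref{means}),
\begin{equation}
\label{d12}
\E\av{|\Delta_2|}\leq2F,\qquad\E\av{\Delta_1^2}\leq4K\av{U}/n\leq4h^2.
\end{equation}
We use Bernstein's inequality \cite{blm}: the average of $n$ independent copies of a variable in $[0,K]$ with second moment at most $V$ is within $\sqrt{2Vy/n}+Ky/n$ of its mean, with probability at least $1-2e^{-y}$. For fixed $\vec{x}$, take $V=4KU(\vec{x})$ and $y=2\lambda$. Then $|\Delta_1|\leq4\sqrt{\lambda hU}+2\lambda h$, except with probability at most $2\alpha^2$.

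We insert eq.~(\ref{Ubound}), and use $a\leq\lambda$ and $4\sqrt{\lambda hy}\leq y/4+16\lambda h$. This gives
\begin{equation}
\label{pointwise}
|\Delta_1|\leq\tfrac14|L-\eta|+31\lambda h+13\sqrt{a\lambda h\sigma}
\end{equation}
outside a set $\mathcal{B}$ of pairs (catalog, $\vec{x}$) of probability at most $4\alpha^2$. By eq.~(\ref{d12}) and the Cauchy--Schwarz inequality, $\E\av{|\Delta_1|\ind_{\mathcal{B}}}\leq4\alpha h=4F$.

\emph{Step 4: conclusion.} Eqs.~(\ref{basic}), (\ref{erm}) and (\ref{pointwise}) give
\[
\loss\leq\av{|\Delta_2|}+\av{|\Delta_1|\ind_{\mathcal{B}}}+\tfrac14\loss+62\lambda F+26\sqrt{a\lambda h\,\sigma m^2}.
\]
By eq.~(\ref{tail}), $a\varphi(a)\leq(a^2+1)\alpha\leq3\lambda\alpha$. Eq.~(\ref{margin}) then bounds the last term by $26\sqrt{6\lambda^2F\loss}\leq\loss/4+\kappa\lambda^2F$, in which $\sigma$ no longer appears. Moving $\loss/2$ to the left and taking expectations proves the lemma.
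\end{proof}

The factor $\lambda^2$ does not depend on $n$, $N$ or $\rho$. Up to such factors, the bound is the best possible.

\begin{prop}
\label{small}
There are absolute constants $\alpha_0,\kappa>0$ such that, for all $\alpha\leq\alpha_0$, $1\leq\rho<\infty$ and $n\geq1$,
\begin{equation}
\frac{F}{\kappa\lambda}\ \leq\ \sup_NR_N(n,\alpha,\rho)\ \leq\ \sup_{N,\mu}\E[\loss(\hat T_0)]\ \leq\ \kappa\lambda^2F.
\end{equation}
\end{prop}
\begin{proof}
Only the lower bound remains. Let $\ell_j=\ell_{\rho\vec{e}_j}$ and
\[
S_M\equiv\sum_{j=1}^M(\ell_j-1),\qquad g(M)\equiv\max_{\av{T}=\alpha}\av{TS_M}.
\]
The terms of $S_M$ are independent and centered, so $g$ is nonnegative and nondecreasing. For $M$ equiprobable orthogonal waveforms of SNR $\rho$, the best detection probability is $\alpha+g(M)/M$.

\emph{Step 1: reduction to $g$.} Let $\mu$ be uniform on $2n$ of the vectors $\rho\vec{e}_1,\dots,\rho\vec{e}_N$, chosen uniformly at random. The catalog reveals $k\leq n$ of them. Given the catalog, the mean of $2n(L-1)$ is
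\[
\sum_{j\text{ seen}}(\ell_j-1)+\frac{2n-k}{N-k}\sum_{j\text{ unseen}}(\ell_j-1).
\]
The second part has mean square at most $4n^2e^{\rho^2}/(N-n)$ under $\gamma$. We may assume that the learned test has $\av{T}=\alpha$, since enlarging it can only help. Its average detection probability is then at most $\alpha+g(n)/(2n)+o(1)$ as $N\to\infty$, uniformly over the rules. Therefore
\begin{equation}
\label{gdiff}
\sup_NR_N\geq\frac{g(2n)-g(n)}{2n}.
\end{equation}

\emph{Step 2: growth of $g$.} Let $q=q_{S_n}$ and $I(z)=\int_z^\infty q\varphi$, so that $g(n)=I(a)$. The function $q$ is convex with Gaussian mean zero. Hence $q(0)\leq0$, and $q(y)/y$ is nondecreasing for $y>0$. The ratio $I(z)/\varphi(z)$ is the average of $q(y)/y$ over $y>z$ with weight $y\varphi(y)$. It is thus nondecreasing for $z>0$.

Define $\alpha'\in[\alpha/2,\alpha]$ by $(1-\alpha')^2=1-\alpha$, and let $a'=Q^{-1}(\alpha')$. Split $S_{2n}$ into two independent copies of $S_n$, with optimal tests $T_1,T_2$ at false alarm probability $\alpha'$. The test $1-(1-T_1)(1-T_2)$ has false alarm probability $\alpha$. With $H\equiv\varphi/Q$, it gives
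\[
g(2n)\geq2(1-\alpha')I(a')\geq2(1-\alpha')\frac{\varphi(a')}{\varphi(a)}\,g(n)\geq(1-\alpha)\frac{H(a')}{H(a)}\,g(n).
\]
Now $d\ln H/d\ln(1/Q)=1-zQ(z)/\varphi(z)\sim z^{-2}$ as $z\to\infty$. As $\alpha\to0$, we have $\alpha/\alpha'\to2$ and $a'^2\sim a^2\sim2\lambda$. Hence $H(a')/H(a)=1+(\ln2+o(1))/(2\lambda)$. For $\alpha$ below an absolute constant, it follows that
\begin{equation}
\label{growth}
g(2n)-g(n)\geq g(n)/(4\lambda).
\end{equation}

\emph{Step 3: size of $g$.} By eqs.~(\ref{gdiff}) and (\ref{growth}), it suffices to prove $g(n)/n\geq F/\kappa$. First take the test
\[
T=1-\theta\prod_{j\leq n}\ind\{\vec{e}_j^t\vec{x}\leq b\},\qquad\theta=\frac{1-\alpha}{(1-\alpha/n)^n}\leq1.
\]
It has $\av{T}=\alpha$, and its miss probability is $(1-\alpha)[1-Q(b-\rho)]/[1-Q(b)]$. Since $b\geq2$ and $\rho\geq1$, eq.~(\ref{tail}) gives $Q(b)\leq Q(b-\rho)/e$. Therefore
\[
g(n)/n\geq(1-\alpha)[Q(b-\rho)-Q(b)]\geq Q(b-\rho)/2.
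\]
If $nv\leq K_0^2$, eq.~(\ref{K0}) gives $\alpha\sqrt{v/n}\leq Q(b-\rho)$, and we are done. The same holds if $b\leq\rho$, since then $\alpha^2v/n\leq\alpha Q(b-\rho)\leq Q(b-\rho)^2$.

In the remaining case, $K_0>1$ and $nv>K_0^2$. Let $\Sigma=\sum_{j\leq n}(\ell_j-1)^2\,\ind\{\ell_j\leq K_0\}$. Each term is at most $K_0^2$, and its mean $v'$ is at least $\gamma(\ell_j\leq1/2)/4\geq1/10$. Thus $v\leq2v'+2\leq22v'$, and
\[
\av{\Sigma^2}\leq\av{\Sigma}^2+K_0^2\av{\Sigma}\leq23\av{\Sigma}^2.
\]
H\"older's inequality gives $\av{\Sigma^{1/2}}\geq\av{\Sigma}^{3/2}/\av{\Sigma^2}^{1/2}\geq\sqrt{nv}/23$.

The Marcinkiewicz--Zygmund inequality \cite{ct} states that $\av{|\sum Y_j|}\geq\av{(\sum Y_j^2)^{1/2}}/\kappa$ for independent centered variables. Hence $\av{|S_n|}\geq\sqrt{nv}/\kappa$. Finally, the test $T=\alpha[1+\ind\{S_n>0\}-\gamma(S_n>0)]$ gives $g(n)\geq\alpha\av{|S_n|}/2\geq\alpha\sqrt{nv}/\kappa$. This accounts for the second term of $F$.
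\end{proof}

\subsection{Interpretation and relation to matched filtering}

The cap in Prop.~\ref{cap} describes the signals that learning can lose. They are too weak for the excess power test. Yet their own matched filter would find them, even at the threshold of a bank of $n$ templates. If the population consists of many more than $n$ such waveforms, knowing it is useful, but the catalog reveals little of it.

Two SNR scales therefore matter. One is the bound $\rho$. The other is the SNR $\rho_e$ at which excess power starts to succeed, which we define by letting $N+\rho_e^2$ be the squared radius of $B_{\alpha/2}$.

\begin{prop}
\label{size}
Let $\rho_*\equiv\min(\rho,\rho_e)$ and fix $0<\epsilon<1$. Let $\alpha\to0$, with $N$, $n$ and $\rho$ varying arbitrarily. Then
\begin{equation}
R_N\to0\quad\text{if } b\geq(1+\epsilon)\rho_*,\qquad\qquad
R_N\to1\quad\text{if } b\leq(1-\epsilon)\rho_*.
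\end{equation}
\end{prop}
\begin{proof}
By Prop.~\ref{cap}, it is enough to find the limit of $\Psi$. For fixed $y$, the probability $\gamma(\norm{\vec{x}}^2>N+y\sqrt N)$ is positive for each $N$, and it has a positive limit by the central limit theorem. Hence $\rho_e^2/\sqrt N\to\infty$ as $\alpha\to0$, uniformly in $N$.

For a signal of SNR $r$, the energy $\norm{\vec{x}}^2$ has mean $N+r^2$ and variance $2N+4r^2$. By Chebyshev's inequality, the probability of $B_{\alpha/2}$ tends to 0 uniformly over $r\geq(1+\epsilon/2)\rho_e$. It tends to 1 uniformly over $r\leq(1-\epsilon/2)\rho_e$.

Suppose $b\geq(1+\epsilon)\rho_*$. Only the values $r\leq(1+\epsilon/2)\rho_*$ remain to be considered. The cap has Gaussian measure less than $Q(b)$. The Neyman--Pearson lemma then gives $\Psi_p(r,c)\leq Q(b-r)$, which tends to 0 uniformly over these values.

Suppose $b\leq(1-\epsilon)\rho_*$, and take $r=(1-\epsilon/2)\rho_*$. By eq.~(\ref{crange}), $r-c\to\infty$. Both conditions defining the cap then hold with probability tending to 1.
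\end{proof}

Since $b^2\sim2\ln(n/\alpha)$, the transition occurs at $n=\alpha\exp[(1+o(1))\rho_*^2/2]$. When $\lambda\to\infty$ and $N/\lambda\to\infty$, Cram\'er's moderate deviation estimate
\[
\ln\gamma\bigl(\norm{\vec{x}}^2>N+y\sqrt{2N}\bigr)\sim-y^2/2\qquad(1\ll y\ll\sqrt N)
\]
gives $\rho_e^2\sim2\sqrt{N\lambda}$. In this regime, the catalog size that is necessary and sufficient for \emph{arbitrary} populations is
\begin{equation}
\label{sqrtlaw}
n=\exp\Bigl[(1+o(1))\sqrt{N\ln(1/\alpha)}\Bigr].
\end{equation}

Prop.~\ref{small} describes the decay of the loss past the transition, for unrestricted $N$. Up to powers of $b$, the two terms of $F$ exchange dominance at $b=a+2\rho$. Below this value, the loss follows $Q(b-\rho)$, the probability that a signal crosses the bank threshold in its own filter. Above it, the loss follows $\alpha e^{\rho^2/2}/\sqrt n$.

\section{Application to supernova searches}
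\label{application}

\subsection{Implementation}

In this subsection, $\vec{x}$ and $\vec{z}_k$ denote the data and the waveforms before whitening. With $\breve{\vec{z}}_k\equiv\op{R}^{-1}\vec{z}_k$, the two statistics are
\begin{equation}
\hat L(\vec{x})=\frac1n\sum_{k=1}^n\exp\bigl(\breve{\vec{z}}_k^t\vec{x}-\tfrac12\breve{\vec{z}}_k^t\vec{z}_k\bigr)
\qquad\text{and}\qquad\vec{x}^t\op{R}^{-1}\vec{x}.
\end{equation}
The filters are those from which \cite{cm} builds its kernel. Their outputs are exponentiated before summation, whereas \cite{cm} squares them. Evaluating $\hat L$ costs $O(nN)$ operations per data window. This is more than the two-filter approximation of \cite{cm}, and we do not study a similar compression.

Both thresholds depend only on the catalog and the noise model, so they can be calibrated before the search. The distance, the orientation and the arrival time within the window are part of the population.

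\subsection{Required catalog size}

Suppose that all signals have SNR exactly $\rho$ and that $b<2\rho$. Lemma~\ref{upper} with $p=0$ and $c=b$, together with eq.~(\ref{tail}), gives
\begin{equation}
\label{explicit}
\E[\loss(\hat T_0)]\leq Q(b-\rho)+\frac{\varphi(b-\rho)}{\sqrt{b(2\rho-b)}}.
\end{equation}
Take $\rho=5.2$ and $\alpha=10^{-6}$, values typical of \cite{cm}. For $n=10^6$ we have $b\approx7.03$, and eq.~(\ref{explicit}) is below $0.05$. This holds for every distribution of waveform shapes and every data length.

Conversely, take $n=25$ and $N=2251$ as in \cite{cm}, and the random population of Prop.~\ref{cap} with $M=1000$. Since $Q(6)<10^{-9}$, a bank of the $M$ true templates detects with probability at least $Q(6-\rho)$.

For independent uniform directions, the moments of $\vec{u}^t\vec{u}'$ are at most those of a centered normal variable of variance $1/N$. The likelihood ratio of $\nu$ therefore has mean square $\E[\exp(\rho^2\vec{u}^t\vec{u}')]\leq e^{\rho^4/(2N)}$. The Cauchy--Schwarz inequality and eq.~(\ref{learner}) give
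\begin{equation}
R_N\geq Q(6-\rho)-0.025-\sqrt\alpha\,e^{\rho^4/(4N)}.
\end{equation}
This exceeds $0.18$ at $\rho=5.2$ and $0.94$ at $\rho=8$. A claim of near optimality based on 25 waveforms must thus rest on further knowledge of the source, whatever the algorithm. These figures are evaluations of the bounds and involve no simulation.

\section{Relation to other techniques}
\label{other}

\subsection{Quadratic detector of best deflection \cite{cm}}

The deflection weights each direction by its share of the signal energy. One frequent waveform can then mask many rarer ones which together make up most of the population.

\begin{prop}
\label{quad}
Let $M=\lceil\rho^2\rceil$ and $N\geq M+1$. Let $\mu$ give weight $1/a$ to $\rho\vec{e}_{M+1}$ and equal weights to $\rho\vec{e}_1,\dots,\rho\vec{e}_M$. At false alarm probability $\alpha$, the mean detection probability of the statistic $\vec{x}^t\hat{\op{C}}\vec{x}$ is at most $5/a+4a/n$. That of $\hat T_0$ is at least
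\[
Q\Bigl(a+\frac{\ln(M+1)}a-\rho\Bigr)-\frac12\sqrt{\frac{M+1}n}.
\]
\end{prop}
\begin{proof}
Let $f_j$ be the frequency of $\rho\vec{e}_j$ in the catalog and $\mu_j$ its probability. The quadratic statistic is proportional to $\sum_jf_j(\vec{e}_j^t\vec{x})^2$. The threshold of this sum is at least $f_{M+1}a^2$, since its last term alone exceeds this value with probability $2\alpha$ under $(H_0)$ when $f_{M+1}>0$.

By Chebyshev's inequality, $f_{M+1}\geq1/(2a)$ except with probability at most $4a/n$. For a signal drawn uniformly among the first $M$ waveforms, the sum has mean at most $1+\rho^2/M\leq2$. By Markov's inequality, it then crosses the threshold with probability at most $4/a$. The last waveform contributes at most $1/a$.

A bank of $M+1$ matched filters with threshold $a+\ln(M+1)/a$ has false alarm probability at most $\alpha$, by eq.~(\ref{tail}). This bounds $\beta_\mu(\alpha)$ from below. Finally, eq.~(\ref{erm}) gives
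\begin{equation}
\label{atoms}
\E[\loss(\hat T_0)]\leq\E\av{\hat T_0\Delta}\leq\sum_j\E[(f_j-\mu_j)_+]\leq\frac12\sum_j\sqrt{\frac{\mu_j}n}\leq\frac12\sqrt{\frac{M+1}n},
\end{equation}
which completes the proof.
\end{proof}

Take $\rho=(1+\epsilon)a$ with $\epsilon>0$ fixed, and let $\alpha\to0$ with $n/a^2\to\infty$. The two detection probabilities then tend to 0 and 1 respectively. Eq.~(\ref{atoms}) also shows that $\hat T_0$ needs far fewer waveforms for a simple population than in the worst case.

\subsection{Marginalized likelihoods and neural networks \cite{marg,yan}}

Averaging the likelihood over simulated signals is a standard idea, and the optimality of the exact average is stressed in \cite{marg}. We claim no novelty for $\hat L$ itself. Combining an energy test with a more selective test is also classical \cite{is}.

Yan et al.\ \cite{yan} show that a matched filter bank is in general suboptimal, and that the optimal acceptance region is convex. They observe numerically that trained networks approach the Neyman--Pearson performance. Our lower bounds apply to any such network whose knowledge of the source comes from $n$ waveforms, however many noise realizations are added to them. By Prop.~\ref{cap}, none can improve on the worst-case loss of $\hat T_{\alpha/2}$ by more than $(5+\ln a)/(2a)$.

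\subsection{Estimation of the signal-plus-noise distribution \cite{resolv,goldfeld}}

The mean loss of $\hat T_0$ is at most the mean total variation distance $\E\av{|\Delta|}/2$, for which several bounds are known. Goldfeld et al.\ \cite{goldfeld} obtain $e^{O(N)}/\sqrt n$ for subgaussian populations. Their $\chi^2$ bound for bounded support gives $e^{2\rho^2}/\sqrt n$ here. The arguments of channel resolvability and importance sampling \cite{resolv,cd} make the distance small once $\ln n$ exceeds $\rho^2/2+O(\rho)$.

Detection requires less than this. The critical catalog size is smaller by a factor $\alpha$, to exponential order. For large $n$, the loss is $\alpha e^{\rho^2/2}/\sqrt n$, up to powers of $\lambda$. Above all, the required size stays finite when $\rho=\infty$, although no finite catalog controls the total variation distance for all populations.

The closest analog of the factor $\alpha$ appears in the $E_\gamma$-resolvability of Liu, Cuff and Verd\'u \cite{lcv}. There, relaxing the distance reduces the number of codewords needed to approximate a given output distribution. That problem does not involve comparing a learned test with the optimal one.

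\subsection{General learning bounds \cite{kk,plugin,kos}}

Minimax rates for Neyman--Pearson classification are known within a class of finite Vapnik--Chervonenkis dimension \cite{kk}. Here the benchmark is the best of all tests. Fast rates for plug-in rules are known under an assumed margin condition \cite{plugin}, and Step 1 of Lemma~\ref{fast} follows that reasoning. We assume no such condition: the slope $\sigma$ may be arbitrarily small, and Step 2 compensates for it.

Klivans, O'Donnell and Servedio \cite{kos} showed that learning a convex set from labeled Gaussian data, to constant accuracy, takes $\exp(\tilde\Theta(\sqrt N))$ examples. The exponent in eq.~(\ref{sqrtlaw}) is reminiscent of theirs. The training data and the loss are different here, and we obtain the leading constant as well as the dependence on $\alpha$.

\section{Conclusions}

We have determined how much detection probability must be lost, in the worst case, when a source is known only through a catalog. The likelihood averaged over the catalog, protected by an excess power test, reaches this limit as the false alarm probability tends to zero. This holds uniformly in the catalog size, the data length and the SNR. The deflection-optimal quadratic detector can lose almost everything even with an unlimited catalog.

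The results assume known Gaussian noise and a catalog drawn from the true population. The additive error in Prop.~\ref{cap} decreases slowly, so the bounds of Sect.~\ref{application} are preferable at a given $\alpha$. Prop.~\ref{small} leaves a gap of order $\ln^3(1/\alpha)$, and its lower bound requires large $N$. A multiplicative formula at fixed $N$ remains to be found.

\begin{thebibliography}{99}
\bibitem{cm} E. Chassande-Mottin, A learning approach to the detection of gravitational wave transients, arXiv:gr-qc/0210008.
\bibitem{pca} C. R\"over et al., Bayesian reconstruction of gravitational wave burst signals from simulations of rotating stellar core collapse and bounce, arXiv:0909.1093; J. Logue et al., Inferring core-collapse supernova physics with gravitational waves, arXiv:1202.3256.
\bibitem{marg} A. C. Searle, Monte-Carlo and Bayesian techniques in gravitational wave burst data analysis, arXiv:0804.1161; T. Dent and J. Veitch, Optimizing gravitational-wave searches for a population of coalescing binaries: intrinsic parameters, arXiv:1311.7174.
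\bibitem{yan} J. Yan et al., Generalized approach to matched filtering using neural networks, arXiv:2104.03961.
\bibitem{resolv} T. S. Han and S. Verd\'u, Approximation theory of output statistics, IEEE Trans. Inf. Theory 39, 752 (1993); M. Hayashi, IEEE Trans. Inf. Theory 52, 1562 (2006).
\bibitem{cd} S. Chatterjee and P. Diaconis, The sample size required in importance sampling, Ann. Appl. Probab. 28, 1099 (2018).
\bibitem{pv} G. Paouris and P. Valettas, A Gaussian small deviation inequality for convex functions, arXiv:1611.01723; P. Valettas, On the tightness of Gaussian concentration for convex functions, arXiv:1706.09446.
\bibitem{ehrhard} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, Math. Scand. 53, 281 (1983).
\bibitem{excess} W. G. Anderson, P. R. Brady, J. D. E. Creighton and \'E. \'E. Flanagan, Excess power statistic for detection of burst sources of gravitational radiation, Phys. Rev. D 63, 042003 (2001).
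\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press (2013), Ch.~2.
\bibitem{ct} Y. S. Chow and H. Teicher, \emph{Probability Theory}, 3rd ed., Springer (1997), Sect.~10.3.
\bibitem{is} Yu. I. Ingster and I. A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, Springer (2003).
\bibitem{goldfeld} Z. Goldfeld, K. Greenewald, J. Niles-Weed and Y. Polyanskiy, Convergence of smoothed empirical measures with applications to entropy estimation, arXiv:1905.13576.
\bibitem{lcv} J. Liu, P. Cuff and S. Verd\'u, $E_\gamma$-resolvability, arXiv:1511.07829.
\bibitem{kk} M. M. Kalan and S. Kpotufe, Distribution-free rates in Neyman--Pearson classification, arXiv:2402.09560.
\bibitem{plugin} J.-Y. Audibert and A. B. Tsybakov, Fast learning rates for plug-in classifiers, arXiv:0708.2321; A. Zhao, Y. Feng, L. Wang and X. Tong, Neyman--Pearson classification under high-dimensional settings, arXiv:1508.03106.
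\bibitem{kos} A. R. Klivans, R. O'Donnell and R. A. Servedio, Learning geometric concepts via Gaussian surface area, Proc. 49th IEEE FOCS, 541 (2008).
\end{thebibliography}

\end{document}
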